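\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Large time-periodic solutions for a fluid and a plate]{Time-periodic weak solutions with large data for an incompressible fluid beneath an elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

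\begin{abstract}
We consider the three-dimensional Navier--Stokes equations in a cavity closed by a clamped, undamped elastic plate, under time-periodic forces. Periodic weak solutions of this moving-boundary problem have so far been obtained for small data. We prove that for arbitrary square-integrable forces, any period and any mean displacement, there is a periodic weak solution in every sufficiently deep cavity. In an infinitely deep cavity there is thus no restriction on the data. In a cavity of any depth we solve the problem for arbitrary forces when the plate is held off the bottom by a unilateral stop, which may be arbitrarily close to the wall. Without a stop, large-data existence fails whenever the depth is finite. The proof rests on an estimate of the plate velocity by the fluid dissipation whose constant does not depend on the shape of the plate.
\end{abstract}

\maketitle

\section{Introduction}

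A periodically forced elastic plate without damping may resonate. If it closes a cavity filled with a viscous fluid, one expects the fluid to prevent this. M\^indril\u a and Schwarzacher \cite{MS} confirmed this for small data: they constructed a time-periodic weak solution when the forces and the mean displacement lie below a threshold.

The smallness has two roles in their argument. It keeps the plate away from the rigid wall. It also keeps the deflection in a fixed range, on which the constants in the Poincar\'e, trace and extension estimates depend. We show that the second role can be eliminated and that the first cannot. Our main results, Theorems~\ref{thm:deep} and~\ref{thm:stop}, allow forces and deflections of any size.

\subsection{State of the art}
For the initial value problem, weak solutions exist until the structure touches the wall; see \cite{CDEG,Gr} for plates and \cite{LR,MuS} for shells. In two dimensions contact can be excluded \cite{GH,Liu} or incorporated in the weak formulation \cite{CGH}. In three dimensions it is excluded in \cite{BKLM} under a bound on the initial energy.

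For the periodic problem, strong solutions with a damped beam were found in \cite{Cas}. The weak theory of \cite{MS} was extended to linear Koiter shells in \cite{MS2} and to multilayered structures in \cite{MR}. The closest recent work is \cite{M26}, which treats the nonlinear Koiter plate with laterally periodic boundary conditions. All these periodic results assume small data. Periodic solutions of arbitrary size are known for a spring-mounted rigid body \cite{BG}. A two-dimensional compressible fluid with a viscoelastic beam, in a geometry that excludes contact, is treated in \cite{KMNT}. We know of no earlier large-data result for an incompressible fluid and a plate with a moving interface.

\subsection{Moving domains}
We write $x=(x',z)$ for points, $v=(v',v_3)$ for vectors, and $\nabla',\dv'$ for the horizontal operators. Let $\omega\subset\R^2$ be a bounded Lipschitz domain. The plate at rest is $\omega\times\{0\}$. The \emph{cavity} is an open set $\Omega\subset\R^3$, possibly unbounded below, such that for some $\ell\ge1$
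\begin{equation}\label{eq:cav}
\Omega\subset\{|x'|<\ell,\ z<\ell\},\qquad \overline\Omega\cap\big(\overline\omega\times(0,\infty)\big)=\emptyset .
\end{equation}
The second condition says that no wall hangs over the plate. For $\eta\in C(\overline\omega)$ put
\[
\OO:=\Omega\cup\big(\omega\times[0,\infty)\big),\qquad
P_\eta:=\{x'\in\overline\omega,\ z\ge\eta(x')\},\qquad
\Omega_\eta:=\OO\setminus P_\eta .
\]
So $\Omega_\eta$ is the fluid domain when the displacement is $\eta$.

Let $b\in C(\R^2)$ be negative on $\overline\omega$. We say that the cavity \emph{reaches down to $b$} if for some $r_0>0$
\begin{equation}\label{eq:reach}
(x',z)\in\OO,\quad \dist(x',\omega)<r_0,\quad b(x')<s<z\quad\Longrightarrow\quad(x',s)\in\OO .
\end{equation}
In particular $\{x'\in\omega,\ z>b(x')\}\subset\OO$. The cavity has \emph{depth at least $H$} if it reaches down to $b\equiv-H$. We always assume this for some $H>0$, so that $\OO$ is open. A \emph{stop} is a function $\psi\in C^\infty(\R^2)$, negative on $\overline\omega$, such that the cavity reaches down to $\psi-4d$ for some $d\in(0,1]$.

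There are two main examples. The cylinder $\omega\times(-H,0)$, $0<H\le\infty$, has depth $H$, and every smooth $\psi$ with $-H<\psi<0$ on $\overline\omega$ is a stop. Next let $\Omega$ be a bounded $C^1$ domain satisfying \eqref{eq:cav}, with $\overline\omega\times\{0\}\subset\partial\Omega$. By compactness, every smooth $\psi<0$ with $\{x'\in\overline\omega,\ \psi(x')\le z<0\}\subset\Omega$ is a stop.

\subsection{The elastic energy}
For $\eta\in H^2_0(\omega)$ let
\[
K(\eta):=\int_\omega\frac\beta2|\Delta\eta|^2+\frac\alpha4|\nabla\eta|^4\,dx',\qquad \beta>0,\quad\alpha\ge0 .
\]
The isotropic Koiter energy of a flat clamped plate, used in \cite{MS}, has this form with $\alpha>0$. The linear plate is the case $\alpha=0$. The functional $K$ is convex and $K(\eta)\ge c\|\eta\|_{H^2}^2$.

\subsection{The coupled system}
Fix $T>0$ and let $\T:=\R/T\mathbb Z$. With densities and viscosity normalized as in \cite{MS}, we look for functions of $t\in\T$ satisfying
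\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=\dv\sigma+f,\qquad \dv u=0&\text{in }\Omega_{\eta(t)},\\
u=0&\text{on the rigid wall},\\
u(t,x',\eta)=\partial_t\eta\,e_3&\text{in }\omega,\\
\partial_t^2\eta+K'(\eta)=-e_3\cdot\sigma(t,x',\eta)\nu_\eta+g&\text{in }\omega,\\
\eta=0,\quad\nabla\eta=0&\text{on }\partial\omega,\\
\int_\omega\eta\,dx'=m .
\end{cases}
\end{equation}
Here $\sigma=\nabla u+\nabla u^T-pI$ and $\nu_\eta=(-\nabla\eta,1)$. The data are
\[
m\in\R,\qquad f\in L^2(\T\times\R^3),\qquad g\in L^2(\T\times\omega),\qquad A:=\|f\|_{L^2}+\|g\|_{L^2},
\]
and the energy is
\[
E(t):=\frac12\int_{\Omega_{\eta(t)}}|u|^2\,dx+\frac12\int_\omega|\partial_t\eta|^2\,dx'+K(\eta(t)).
\]
In the \emph{problem with the stop $\psi$}, a reaction $\mu$ is added to $g$, and
\begin{equation}\label{eq:sig}
\eta\ge\psi,\qquad \mu\ge0,\qquad \operatorname{supp}\mu\subset\{\eta=\psi\}.
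\end{equation}
The stop acts on the plate only, and the fluid passes through it. This is the relaxed contact condition used in numerical work such as \cite{BFF}. A solution is called \emph{contact-free} if $\eta>\psi$ on $\T\times\overline\omega$ for some stop $\psi$. Then $\mu=0$ and \eqref{eq:sys} itself is solved.

\subsection{The main results}
Weak solutions are defined in Definition~\ref{def:sol}, which includes the energy inequality.

\begin{theorem}\label{thm:deep}
For all $m,f,g$ there is $H_0=H_0(\omega,\ell,T,\alpha,\beta,m,f,g)$ such that, in every cavity of depth at least $H_0$, problem \eqref{eq:sys} has a contact-free time-periodic weak solution. It satisfies $|\eta|\le H_0/2$, and
\begin{equation}\label{eq:total}
\operatorname*{ess\,sup}_{\T}E+\int_\T\int_{\Omega_\eta}|\nabla u|^2\,dx\,dt
\end{equation}
is bounded by a constant with the same dependence as $H_0$. If $\alpha>0$, one can take
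\[
H_0=C(1+|m|+A),\qquad C=C(\omega,\ell,T,\alpha,\beta),
\]
and \eqref{eq:total} is at most $CH_0^4$.
\end{theorem}

\begin{theorem}\label{thm:stop}
Let $\psi$ be a stop in any cavity. For all $f,g$ and all $m>\int_\omega\psi\,dx'$, the problem with the stop $\psi$ has a time-periodic weak solution. If $|m|+A$ is sufficiently small, the solution can be chosen contact-free, with \eqref{eq:total} at most $C(m^2+A^2)$.
\end{theorem}

The condition on $m$ is necessary, since $\eta\ge\psi$ in $\omega$ and $\eta>\psi$ near $\partial\omega$. The last sentence of Theorem~\ref{thm:stop} recovers the small-data theorem of \cite{MS} for cavities satisfying \eqref{eq:cav}. The next statement shows that the smallness assumption in that theorem cannot simply be deleted.

\begin{proposition}\label{prop:no}
Suppose that some point of $\omega\times\R$ lies outside $\OO$. For every $m$ there is a time-independent $g\in C_c^\infty(\omega)$ such that \eqref{eq:sys} with $f=0$ has no contact-free time-periodic weak solution.
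\end{proposition}

\begin{remark}[Sharpness]
In the cylinder $\omega\times(-H,0)$, contact-free periodic solutions exist for all data if and only if $H=\infty$. The linear growth of $H_0$ in $|m|$ is optimal, because $m>-H|\omega|$ is necessary. We make no such claim about the growth in $A$.
\end{remark}

\begin{remark}[What is not proved]
The stop may be arbitrarily close to the wall, but our bounds deteriorate as the clearance $d$ tends to zero. We do not construct solutions that touch the no-slip wall itself.
\end{remark}

\begin{remark}[Origin of the ideas]
Testing with a solenoidal extension of the displacement, to recover the elastic energy from the dissipation, is the central idea of \cite{MS}. Continuing the velocity above the plate and displacing test functions vertically go back to \cite{CDEG,Gr}. Penalization on a fixed domain is familiar for rigid bodies \cite{SST}, and a single Leray--Schauder argument for the coupled Galerkin system is used in \cite{M26}. What we add are the shape-independent estimates of Lemmas~\ref{lem:slice} and~\ref{lem:ext}, an approximation that preserves them, and a compactness argument that does not use the plate equation.
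\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:pre} explains the a-priori estimate and defines weak solutions. Section~\ref{sec:proof} contains the proofs. The Appendix collects auxiliary facts.

\section{Preliminaries}\label{sec:pre}

\subsection{Formal a-priori estimates}
The first computation in this subsection is only a guide; its rigorous version is Proposition~\ref{prop:key}. Consider a smooth periodic solution with $|\eta|\le R$. Integration along vertical lines gives Poincar\'e and trace constants that grow with $R$, and the resulting bound on $|\eta|$ is below $R$ only for small data. However, $u'$ vanishes on the \emph{whole} boundary, so incompressibility gives
\[
\frac12\int_\omega|\partial_t\eta|^2\,dx'=\int_{\Omega_\eta}u_3\,\partial_zu_3\,dx=\int_{\Omega_\eta}u'\cdot\nabla'u_3\,dx\le C(\ell)\int_{\Omega_\eta}|\nabla u|^2\,dx .
\]
The same bound holds for $u_3$ on every horizontal plane. Hence the dissipation over a period is at most $CF_R^2$, where
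\begin{equation}\label{eq:F}
F_R:=\|\Phi_R\|_{L^2(\T)},\qquad
\Phi_R(t):=\|f(t)\|_{L^2}+\|g(t)\|_{L^2}+\int_{-R}^R\|f_3(t,\cdot,z)\|_{L^2(\R^2)}\,dz .
\end{equation}
Testing with an extension of the displacement then leads to $|\eta|\le C(1+\sqrt R\,F_R+F_R^2)$.

For $1\le R_1\le R$, the Cauchy--Schwarz inequality gives
\[
F_R\le A+\sqrt{2R_1}\,\|f\|_{L^2}+\sqrt{2R}\,\|f\mathbf 1_{\{|z|>R_1\}}\|_{L^2}.
\]
Therefore
\begin{equation}\label{eq:Fo}
F_R\le C\sqrt R\,A\quad(R\ge1),\qquad F_R=o(\sqrt R)\quad(R\to\infty).
\end{equation}
So the bound on $|\eta|$ is $o(R)$, and the estimate closes for large $R$ whatever the data.

\subsection{Function spaces}
Functions in $H^1_0$ of an open set are extended by zero. Velocities are extended by zero outside $\OO$, and by the plate velocity above the plate. Accordingly, for $\eta\in H^2_0(\omega)$ lying on or above some stop, let $W_\eta$ be the space of $v\in L^2_{\rm loc}(\R^3;\R^3)$ with
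\begin{gather*}
\dv v=0\ \text{ in }\R^3,\qquad v=0\ \text{ outside }\OO,\qquad v\in H^1(\R^3\setminus P_\eta),\\
v'\in H^1_0(\OO),\qquad v'=0\ \text{ on }P_\eta .
\end{gather*}
On $P_\eta$ we then have $\partial_zv_3=0$, so $v=(\gamma v)(x')e_3$ there for a function $\gamma v$ on $\omega$. These conditions encode both no-slip conditions.

For $R\ge\ell$ let $V_R$ be the space of solenoidal fields $q$ on $\R^3$ such that
\begin{itemize}
\item $q=(\gamma q)(x')e_3$ for $z\ge R$, with $\gamma q\in H^2_0(\omega)$;
\item $\chi(z)q\in H^1_0(\OO)$ for smooth $\chi$ equal to $1$ on $(-\infty,R]$ and to $0$ for large $z$.
\end{itemize}
It is a separable Hilbert space with squared norm $\|q\|^2_{H^1(\{z<R\})}+\|\gamma q\|_{H^2}^2$. The flux $\int q_3(x',z)\,dx'$ is independent of $z$ and square-integrable on $(-\infty,R)$. Hence $\int_\omega\gamma q\,dx'=0$.

\subsection{The definition of weak time-periodic solutions}
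Let
\begin{equation}\label{eq:etaspace}
\eta\in L^\infty(\T;H^2_0(\omega))\cap W^{1,\infty}(\T;L^2(\omega))\subset C(\T\times\overline\omega),
\end{equation}
and take $R\ge\ell$ with $R>\max\eta$. A \emph{test function} is a field $q\in L^\infty(\T;V_R)$ such that $\partial_tq\in L^2(\T\times\{z<R\})$ and $q'(t)=0$ on $P_{\eta(t)}$ for a.e.\ $t$. This class does not depend on $R$. The function $\xi=\gamma q$ lies in $L^\infty(\T;H^2_0)\cap H^1(\T;L^2)$, so it is continuous.

\begin{definition}\label{def:sol}
A \emph{time-periodic weak solution with the stop $\psi$} is a triple $(u,\eta,\mu)$ with the following properties.
\begin{enumerate}
\item $\eta$ satisfies \eqref{eq:etaspace} and $\int_\omega\eta(t)\,dx'=m$ for all $t$. Moreover $\mu$ is a finite measure on $\T\times\overline\omega$, and \eqref{eq:sig} holds.
\item $u$ is measurable, $u(t)\in W_{\eta(t)}$ and $\gamma u(t)=\partial_t\eta(t)$ for a.e.\ $t$, and \eqref{eq:total} is finite.
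\item For every test function $q$, with $\xi=\gamma q$,
\begin{multline}\label{eq:weak}
\int_\T\int_{\Omega_\eta}\big(-u\cdot\partial_tq-(u\cdot\nabla)q\cdot u+\nabla u:\nabla q\big)\,dx\,dt
+\int_\T\Big(\langle K'(\eta),\xi\rangle-\int_\omega\partial_t\eta\,\partial_t\xi\,dx'\Big)dt\\
=\int_\T\int_{\Omega_\eta}f\cdot q\,dx\,dt+\int_\T\int_\omega g\xi\,dx'dt+\int_{\T\times\overline\omega}\xi\,d\mu .
\end{multline}
\item The energy inequality holds:
\begin{equation}\label{eq:ei}
\int_\T\int_{\Omega_\eta}|\nabla u|^2\,dx\,dt\le\int_\T\int_{\Omega_\eta}f\cdot u\,dx\,dt+\int_\T\int_\omega g\,\partial_t\eta\,dx'dt .
\end{equation}
\end{enumerate}
\end{definition}

The convective term is integrable by Lemma~\ref{lem:L4}. For $\mu=0$, \eqref{eq:weak} is the weak formulation of \cite{MS}. We express periodicity by working on $\T$, in place of the weak continuity in time required there. When $\mu=0$, \eqref{eq:weak} shows that $\int_{\Omega_\eta}u\cdot q+\int_\omega\partial_t\eta\,\xi$ has a continuous periodic representative for each test function.

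\section{Proof of the main results}\label{sec:proof}

Fix a stop $\psi$ with its number $d$. Fix $\eta_*\in H^2_0(\omega)$ with $\int_\omega\eta_*=m$ and $\eta_*>\psi$ on $\overline\omega$, and a number
\[
R\ge R_0:=\max\{\ell,\ 4+\max_{\overline\omega}|\psi|\}.
\]
Write $V=V_R$, $F=F_R$ and $\Phi=\Phi_R$. Integrals and norms with no indicated domain are taken over $\{z<R\}$, or over $\omega$ for functions on the plate.

In Subsections~\ref{ss:est}--\ref{ss:key}, the constant $C$ depends only on
\begin{equation}\label{eq:dep}
\omega,\quad \ell,\quad T,\quad \beta,\quad d,\quad \max_{\overline\omega}\big(|\nabla\psi|+|\nabla^2\psi|\big).
\end{equation}
In particular it does not depend on $R$, on the level of the stop, or on the depth of the cavity.

\subsection{Two estimates independent of the shape of the plate}\label{ss:est}
Let
\[
Z:=\{x'\in\omega,\ \psi-d<z<R\},\qquad S:=\{x'\in\omega,\ \psi-3d<z<\psi-2d\}.
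\]
Both sets lie in $\{|z|<R\}$. A \emph{weight} is a measurable function $\rho$ on $\{z<R\}$ with $0<\inf\rho$, $\rho\le1$, and $\rho=1$ outside $Z$. It will approximate the indicator function of the region below the plate. For $v,q\in V$ set
\begin{align*}
a_\rho(v,q)&:=\int\nabla v':\nabla q'+\rho\,\nabla'v_3\cdot\nabla'q_3+\rho^{-1}\partial_zv_3\,\partial_zq_3+(\rho^{-1}-1)\,v'\cdot q'\,dx,\\
M_\rho(v,q)&:=\int v'\cdot q'+\rho\,v_3q_3\,dx+\int_\omega\gamma v\,\gamma q\,dx',\\
c(v,q)&:=\frac12\int_\omega(\gamma v)^2\,\gamma q\,dx'-\int(v\cdot\nabla)q\cdot v\,dx .
\end{align*}
The divergence theorem gives $c(v,v)=0$.

\begin{lemma}\label{lem:slice}
Let $\rho$ be a weight, $v\in V$ and $U:=a_\rho(v,v)^{1/2}$. Then
\begin{gather}
\|\rho^{-1/2}v'\|_{L^2}+\sup_{z\le R}\|v_3(\cdot,z)\|_{L^2(\R^2)}+\|v_3\|_{L^2(\{z<-R\})}\le CU,\label{eq:slice}\\
\int|v'||\nabla'v_3|\,dx\le CU^2 .\label{eq:cross}
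\end{gather}
In particular $\|\gamma v\|_{L^2}\le CU$, and $\|v\|_{L^2}^2+M_\rho(v,v)\le CRU^2$.
\end{lemma}

\begin{proof}
The field $v$ vanishes for $|x'|>\ell$. The horizontal Poincar\'e inequality therefore gives $\|v'\|_{L^2}\le CU$, and hence $\int\rho^{-1}|v'|^2\le CU^2$. It also bounds $v_3$ on $\{z<-R\}$, where $\rho=1$. Next,
\[
\int|v'||\nabla'v_3|\,dx\le\|\rho^{-1/2}v'\|_{L^2}\|\rho^{1/2}\nabla'v_3\|_{L^2}\le CU^2 .
\]
Finally, for $s\le R$,
\[
\frac12\|v_3(\cdot,s)\|_{L^2}^2=\int_{z<s}v_3\,\partial_zv_3\,dx=-\int_{z<s}v_3\dv'v'\,dx=\int_{z<s}v'\cdot\nabla'v_3\,dx\le CU^2 .\qedhere
\]
\end{proof}

Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,-3]$ and $\vartheta=1$ on $[-2,\infty)$. Put $\zeta(x):=\vartheta\big((z-\psi(x'))/d\big)$. For $\xi\in H^2_0(\omega)$ with mean zero, let $Q:=\mathcal B\xi\in H^1_0(\omega)^2$ be given by Theorem~\ref{thm:bog}, so that $\dv'Q=\xi$. Define
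\[
\EE\xi:=\zeta\xi\,e_3+\tilde q,\qquad \tilde q:=(-\partial_z\zeta\;Q,\ \nabla'\zeta\cdot Q),\qquad [\xi]:=\|\xi\|_{L^\infty}+\|\xi\|_{H^1}.
\]
Since $\EE\xi=(-\partial_z(\zeta Q),\dv'(\zeta Q))$, this field is solenoidal. It belongs to $V$, vanishes for $z<\psi-3d$, and equals $\xi e_3$ for $z>\psi-2d$. In particular $\gamma\EE\xi=\xi$. The operator $\EE$ is linear and does not depend on the position of the plate.

\begin{lemma}\label{lem:ext}
With $\rho,v,U$ as in Lemma~\ref{lem:slice} and $q=\EE\xi$,
\begin{gather}
\|q'\|_{L^2}+\sup_z\|q_3(\cdot,z)\|_{L^2}\le C\|\xi\|_{L^2},\qquad a_\rho(q,q)\le CR\|\xi\|_{H^1}^2,\label{eq:ext}\\
|c(v,q)|\le C[\xi]\,U^2 .\label{eq:conv}
\end{gather}
\end{lemma}

\begin{proof}
The field $\tilde q$ vanishes outside $S$, and $\|\tilde q\|_{H^1}\le C\|\xi\|_{L^2}$. On $Z$ we have $q'=0$ and $\partial_zq_3=0$, so the factors $\rho^{-1}$ play no role in $a_\rho(q,q)$. This gives \eqref{eq:ext}.

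The layer $S$ has vertical extent at most $C$, and $\rho=1$ on it. By \eqref{eq:slice}, $\|v\|_{L^4(S)}\le C\|v\|_{H^1(S)}\le CU$. Hence
\[
\Big|\int(v\cdot\nabla)\tilde q\cdot v\,dx\Big|\le C\|\xi\|_{L^2}U^2 .
\]
For the remaining part of $q$, integrate by parts in $x'$, use $\dv'v'=-\partial_zv_3$, and then integrate by parts in $z$:
\[
\int v_3\,v\cdot\nabla(\zeta\xi)\,dx
=-\int\zeta\xi\;v'\cdot\nabla'v_3\,dx+\frac12\int_S\xi\,\partial_z\zeta\;v_3^2\,dx+\frac12\int_\omega\xi(\gamma v)^2\,dx' .
\]
The last term cancels the boundary term in $c(v,q)$. The other two are at most $C\|\xi\|_{L^\infty}U^2$ by Lemma~\ref{lem:slice}.
\end{proof}

\subsection{The penalized Galerkin system}
For a polynomial $s$ with rational coefficients and a rational $r>0$, let
\[
\NN=\NN(s,r):=\{x:\dist(x,P_s)<r\},\qquad V(\NN):=\{q\in V: q'=0\text{ on }\NN\}.
\]
The open set $\NN$ contains the upward vertical ray from each of its points. Hence $q=(\gamma q)e_3$ on $\NN$ for $q\in V(\NN)$.

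Call a ball \emph{rational} if its centre and radius are rational. Choose a countable set $\DD=\{q_1,q_2,\dots\}\subset V$ that contains
\begin{itemize}
\item a dense subset of each $V(\NN)$;
\item for each rational ball $B\Subset\OO\cap\{z<R\}$, an $L^2$-dense subset of the solenoidal fields in $C_c^\infty(B)$.
\end{itemize}
Let $V^N:=\operatorname{span}\{q_j,\EE\gamma q_j:j\le N\}$. Then $\EE\gamma V^N\subset V^N$.

Take an integer $N\ge R$ and set $\eps:=1/N$. Let $\theta_\eps$ be smooth and nonincreasing, with $\theta_\eps=1$ on $(-\infty,0]$ and $\theta_\eps=\eps$ on $[\eps,\infty)$. For a homotopy parameter $\lambda\in[0,1]$ and a displacement $\eta$, define
\begin{gather*}
\rho:=\theta_\eps(z-\lambda\eta)\ \text{ in }Z,\qquad \rho:=1\ \text{ elsewhere},\\
K_\lambda(\eta):=\int_\omega\frac\beta2|\Delta\eta|^2+\lambda\Big(\frac\alpha4|\nabla\eta|^4+\frac1{2\eps}(\psi-\eta)_+^2\Big)dx',\\
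\LL(q):=\int f'\cdot q'+\rho f_3q_3\,dx+\int_\omega g\,\gamma q\,dx' .
\end{gather*}
We seek $u\in H^1(\T;V^N)$ and $\eta\in\eta_*+C^1(\T;\gamma V^N)$ such that $\partial_t\eta=\gamma u$ and
\begin{equation}\label{eq:gal}
\frac d{dt}M_\rho(u,q)-\frac12\int\partial_t\rho\,u_3q_3\,dx+\lambda c(u,q)+a_\rho(u,q)+\langle K_\lambda'(\eta),\gamma q\rangle=\LL(q)
\end{equation}
for all $q\in V^N$ and a.e.\ $t$. For such a solution put
\[
U(t):=a_\rho(u,u)^{1/2},\qquad E_N(t):=\tfrac12M_\rho(u,u)+K_\lambda(\eta),\qquad \overline E:=\max_\T E_N .
\]

We record one estimate in the transition layer of $\rho$. Write $\partial_t\rho=\lambda k\,\partial_t\eta$, where $k:=-\theta_\eps'(z-\lambda\eta)\mathbf 1_Z\ge0$ and $\int k\,dz\le1$. Wherever $k(x',z)\ne0$ we have $\int_z^R\rho\,ds\le\eps+2R\eps$. So at such points
\[
|u_3(x',z)-\gamma u(x')|^2\le3R\eps\int_{-\infty}^R\rho^{-1}|\partial_zu_3|^2\,ds .
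\]
Consequently
\begin{equation}\label{eq:layer}
\Big\|\int k\,|u_3-\gamma u|\,dz\Big\|_{L^2(\omega)}\le\sqrt{3R\eps}\;U .
\end{equation}

\subsection{The key estimate}\label{ss:key}

\begin{proposition}\label{prop:key}
Every periodic solution of \eqref{eq:gal} satisfies, uniformly in $N$ and $\lambda$,
\begin{gather}
\int_\T U^2\,dt=\int_\T\LL(u)\,dt\le CF^2,\label{eq:diss}\\
\overline E\le C\big(K(\eta_*)+RF^2+F^4\big).\label{eq:key}
\end{gather}
If $\lambda=1$, then $\eps^{-1}(\psi-\eta)_+$ is bounded in $L^1(\T\times\omega)$ independently of $N$. If $\lambda=1$ and $\alpha>0$, then, with $C_\alpha$ depending also on $\alpha$,
\begin{equation}\label{eq:key4}
\overline E\le C_\alpha\big(K(\eta_*)+RF^2+F^{8/3}+R^{2/3}F^{4/3}\big).
\end{equation}
\end{proposition}

\begin{proof}
The first two terms of \eqref{eq:gal} add up to $M_\rho(\partial_tu,q)+\frac12\int\partial_t\rho\,u_3q_3$. Taking $q=u(t)$ therefore gives
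\[
\frac d{dt}E_N+U^2=\LL(u).
\]
By \eqref{eq:slice} and \eqref{eq:F}, $|\LL(u)|\le C\Phi U$. Integration over $\T$ yields \eqref{eq:diss}. It also shows that $E_N$ oscillates by at most $CF^2$. Since $M_\rho(u,u)\le CRU^2$,
\begin{equation}\label{eq:osc}
\overline E\le\frac1T\int_\T K_\lambda(\eta)\,dt+CRF^2 .
\end{equation}

Now let $\xi:=\eta-\eta_*$ and $X:=\max_\T[\xi]$. The field $q:=\EE\xi$ takes values in $V^N$, and $\partial_tq=\EE\gamma u$. Using it in \eqref{eq:gal} and integrating over $\T$, we obtain
\[
\int_\T\langle K'_\lambda(\eta),\xi\rangle\,dt=\int_\T\Big(M_\rho(u,\EE\gamma u)+\frac12\int\partial_t\rho\,u_3q_3\,dx-\lambda c(u,q)-a_\rho(u,q)+\LL(q)\Big)dt .
\]
Lemmas~\ref{lem:slice} and~\ref{lem:ext} give
\begin{align*}
|M_\rho(u,\EE\gamma u)|&\le CRU^2,& |c(u,q)|&\le CXU^2,\\
|a_\rho(u,q)|&\le C\sqrt R\,XU,& |\LL(q)|&\le CX\Phi .
\end{align*}
Since $q_3=\xi$ on $Z$ and $R\eps\le1$, estimate \eqref{eq:layer} gives
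\[
\Big|\int\partial_t\rho\,u_3q_3\,dx\Big|\le X\|\gamma u\|_{L^2}\big(\|\gamma u\|_{L^2}+\sqrt3\,U\big)\le CXU^2 .
\]
Together with \eqref{eq:diss}, these bounds show that
\begin{equation}\label{eq:vir}
\int_\T\langle K'_\lambda(\eta),\xi\rangle\,dt\le C\big(RF^2+X(F^2+\sqrt R\,F)\big).
\end{equation}

The functional $K_\lambda$ is convex and $K_\lambda(\eta_*)\le K(\eta_*)$, so $\langle K'_\lambda(\eta),\xi\rangle\ge K_\lambda(\eta)-K(\eta_*)$. By \eqref{eq:osc} and \eqref{eq:vir},
\[
\overline E\le C\big(K(\eta_*)+RF^2+X(F^2+\sqrt R\,F)\big).
\]
We always have $X\le C(\overline E+K(\eta_*))^{1/2}$, and Young's inequality gives \eqref{eq:key}. If $\lambda=1$ and $\alpha>0$, then $X\le C\max_\T\|\nabla\xi\|_{L^4}\le C_\alpha(\overline E+K(\eta_*))^{1/4}$, which gives \eqref{eq:key4}.

Finally, for $\lambda=1$,
\[
\langle K_1'(\eta),\xi\rangle=\langle K'(\eta),\xi\rangle+\int_\omega\frac{(\psi-\eta)_+}{\eps}(\eta_*-\eta)\,dx'
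\ge-K(\eta_*)+\min_{\overline\omega}(\eta_*-\psi)\int_\omega\frac{(\psi-\eta)_+}{\eps}\,dx' .
\]
So \eqref{eq:vir} and \eqref{eq:key} give the $L^1$ bound.
\end{proof}

\subsection{Construction of the approximate solutions}

\begin{proposition}\label{prop:gal}
For $\lambda=1$ and every $N\ge R$, system \eqref{eq:gal} has a periodic solution $(u_N,\eta_N)$.
\end{proposition}

\begin{proof}
Let $Y:=V^N\times\gamma V^N$ and $y:=(u,\eta-\eta_*)$. Since $\rho\ge\eps$, the form $M_\rho$ is uniformly positive definite on $V^N$. Since $\partial_t\rho=\lambda k\,\gamma u$, the system is an ordinary differential equation $\dot y=G_\lambda(t,y)$ in $Y$. Here $G$ is measurable in $t$ and continuous in $(\lambda,y)$, and it is bounded by a multiple of $1+\Phi(t)$ for $y$ in bounded sets. Periodic solutions are the fixed points in $C(\T;Y)$ of
\[
\mathcal T_\lambda y:=(\partial_t+1)^{-1}\big(y+G_\lambda(\cdot,y)\big).
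\]
This map is continuous in $(\lambda,y)$. It sends bounded sets to bounded sets of $H^1(\T;Y)$, so it is compact. By \eqref{eq:key}, its fixed points are bounded uniformly in $\lambda$.

For $\lambda=0$ the weight does not depend on $y$, and $\mathcal T_0$ is affine. A fixed point of its linear part solves \eqref{eq:gal} with $f=0$, $g=0$ and $\eta_*=0$, so it vanishes by \eqref{eq:key}. Theorem~\ref{thm:LS} applies.
\end{proof}

\subsection{The limit $N\to\infty$}
The following statement is proved in this subsection and the next two.

\begin{proposition}\label{prop:lim}
Suppose that $|\eta_N|\le R/2$ for all $N\ge R$. Then there is a time-periodic weak solution with the stop $\psi$. It is such that $\eta$ is a uniform limit of a subsequence of the $\eta_N$, and
\[
\operatorname*{ess\,sup}_\T E\le\sup_N\max_\T E_N,\qquad \int_\T\int_{\Omega_\eta}|\nabla u|^2\,dx\,dt\le CF^2 .
\]
\end{proposition}

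Here $R$ is fixed and $\lambda=1$. We write $\rho_N$ and $U_N$ for the weight and the quantity $U$ belonging to $(u_N,\eta_N)$.

By Proposition~\ref{prop:key}, $\eta_N$ is bounded in the space \eqref{eq:etaspace}. Along a subsequence it converges to some $\eta$ weakly-$*$ in that space. By the Aubin--Lions--Simon lemma it converges strongly in $C(\T;W^{1,4}(\omega))$, hence uniformly. Each $\eta_N(t)$ has integral $m$, and so does $\eta(t)$.

Since $\|(\psi-\eta_N)_+\|_{L^2}^2\le2\eps E_N$, we get $\eta\ge\psi$. The functions $\eps^{-1}(\psi-\eta_N)_+$ converge weakly-$*$, along a subsequence, to a measure $\mu\ge0$ on $\T\times\overline\omega$. By the uniform convergence of $\eta_N$, this measure is supported in $\{\eta=\psi\}$.

For large $N$ the weights satisfy:
\begin{itemize}
\item $\rho_N=1$ on any given compact subset of $\{(t,x):x\notin P_{\eta(t)}\}$;
\item $\rho_N=\eps$ on any given compact subset of $\{(t,x):x'\in\omega,\ \eta<z<R\}$.
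\end{itemize}
In particular $\rho_N\to1-\mathbf 1_{P_\eta}$ boundedly and almost everywhere. By \eqref{eq:diss} and Lemma~\ref{lem:slice}, the functions
\[
u_N,\qquad\nabla u_N',\qquad\partial_zu_{N,3},\qquad\rho_N^{1/2}\nabla u_N,\qquad\rho_N^{-1/2}u_N'
\]
are bounded in $L^2(\T\times\{z<R\})$. So we may assume $u_N\rightharpoonup u$ in this space, and then $u'=0$ on $P_\eta$.

The bound on $\partial_zu_{N,3}$ lets us pass to the limit in $u_{N,3}|_{z=R}=\partial_t\eta_N$. Thus $u=\partial_t\eta\,e_3$ on $P_\eta\cap\{z<R\}$, and we extend $u$ by this formula to $z\ge R$. Then $u(t)\in W_{\eta(t)}$ for a.e.\ $t$. Moreover, in $L^2(\T\times\{z<R\})$,
\begin{equation}\label{eq:wk}
\rho_Nu_N\rightharpoonup\mathbf 1_{\Omega_\eta}u,\qquad \rho_N^{1/2}u_N\rightharpoonup\mathbf 1_{\Omega_\eta}u,\qquad \rho_N\nabla u_N\rightharpoonup\mathbf 1_{\Omega_\eta}\nabla u .
\end{equation}
Lower semicontinuity gives the bounds claimed in Proposition~\ref{prop:lim}. Applied to the equality in \eqref{eq:diss}, it gives \eqref{eq:ei}. It remains to prove \eqref{eq:weak}.

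\subsection{Compactness}
The reaction of the stop is only a measure, so we avoid the plate equation. The point is that a field in $W_\eta$ is determined by its vorticity in the fluid.

\begin{lemma}\label{lem:comp}
Let $J\subset\T$ be a closed interval and $B\subset\R^3$ a ball. Let $G\subset\R^3$ be compact and disjoint from $P_{\eta(t)}$ for all $t\in J$. Then $u_N'\to u'$ in $L^2(J\times B)$ and $u_N\to u$ in $L^2(J\times G)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $J'$ be a closed interval with rational endpoints, and $B'$ a rational ball with $\overline{B'}\subset\Omega_{\eta(t)}$ for all $t\in J'$. Let $q\in\DD\cap C_c^\infty(B')$. For large $N$ we have $q\in V^N$ and $\rho_N=1$ on $J'\times B'$. Then \eqref{eq:gal} reads
\[
\frac d{dt}\int u_N\cdot q\,dx=\int(u_N\cdot\nabla)q\cdot u_N-\nabla u_N:\nabla q+f\cdot q\,dx .
\]
The right-hand side is bounded in $L^2(J')$. By the Arzel\`a--Ascoli theorem and the weak convergence of $u_N$,
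\begin{equation}\label{eq:pt}
\int u_N(t)\cdot q\,dx\to\int u(t)\cdot q\,dx\qquad\text{for a.e. }t\in J' .
\end{equation}
There are countably many triples $(J',B',q)$. So, outside one null set of times, \eqref{eq:pt} holds for all of them and $u(t)\in W_{\eta(t)}$.

\emph{Step 2.} Fix such a time $t\in J$ and put
\[
e_N(t):=\|u_N'(t)-u'(t)\|_{L^2(B)}+\|u_N(t)-u(t)\|_{L^2(G)} .
\]
We claim that $e_N(t)\to0$ along every subsequence on which $U_N(t)$ is bounded.

By Lemma~\ref{lem:slice} and Rellich's theorem, a further subsequence of $u_N(t)$ converges weakly in $L^2(\{z<R\})$ to a solenoidal field $v$, with these properties:
\begin{itemize}
\item $u_N'(t)\to v'$ weakly in $H^1_0(\OO)$ and strongly in $L^2(B)$;
\item $u_N(t)\to v$ strongly in $L^2(G)$;
\item $v'=0$ on $P_{\eta(t)}$.
\end{itemize}
Let $w:=v-u(t)$. By \eqref{eq:pt}, $w$ is orthogonal to all solenoidal fields in $C_c^\infty(B')$, for every rational ball $B'\Subset\Omega_{\eta(t)}$. So $w$ is curl-free and solenoidal in $\Omega_{\eta(t)}$, hence harmonic there.

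By Lemma~\ref{lem:H10}, $w'\in H^1_0(\Omega_{\eta(t)})$. Therefore $w'=0$. Then $\partial_zw_3=0$ in $\{z<R\}$, and $w_3\in L^2$ forces $w_3=0$. This proves the claim.

\emph{Step 3.} For large $N$, the functions $e_N$ are bounded in $L^\infty(J)$ by the energy bound. By Step~2 and dominated convergence, $e_N\mathbf 1_{\{U_N\le M\}}\to0$ in $L^2(J)$ for each $M$. By \eqref{eq:diss}, $|\{U_N>M\}|\le CF^2/M^2$. Letting $M\to\infty$ gives $e_N\to0$ in $L^2(J)$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:lim}}

\emph{Step 1: product test functions.} Let $\NN=\NN(s,r)$, and let $J$ be a closed interval with $|s-\eta|<r$ on $J\times\overline\omega$. Take $q\in\DD\cap V(\NN)$, $\xi:=\gamma q$, and $\phi\in C^1(\T)$ supported in $J$. We multiply \eqref{eq:gal} by $\phi$ and integrate.

For large $N$ and $t\in J$ we have $P_{\eta_N(t)}\subset\NN$. So $\rho_N=1$ outside $\NN$, while $q=\xi e_3$ on $\NN$. Hence
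\begin{gather*}
M_{\rho_N}(u_N,q)=\int\rho_Nu_N\cdot q+\int_\omega\partial_t\eta_N\,\xi,\qquad
a_{\rho_N}(u_N,q)=\int\rho_N\nabla u_N:\nabla q,\\
\LL(q)=\int\rho_Nf\cdot q+\int_\omega g\xi .
\end{gather*}
By \eqref{eq:wk}, these terms converge to their counterparts in \eqref{eq:weak}. The term containing $K_1'(\eta_N)$ converges to
\[
\int_\T\phi\,\langle K'(\eta),\xi\rangle\,dt-\int\phi\,\xi\,d\mu .
\]

For large $N$ we also have $\psi-d<\eta_N<R-\eps$, so $\int k\,dz=1-\eps$. The term with $\partial_t\rho_N$ and the boundary term in $c$ therefore combine to
\[
\frac12\int_\omega\xi\,\gamma u_N\Big(\eps\,\gamma u_N+\int k\,(\gamma u_N-u_{N,3})\,dz\Big)dx' .
\]
By \eqref{eq:layer} this is at most $C\|\xi\|_{L^\infty}\sqrt{R\eps}\,U_N^2$ in absolute value, and so it tends to zero in $L^1(J)$.

It remains to treat $\int(u_N\cdot\nabla)q\cdot u_N$. On the bounded set $\NN\cap\{z<R\}$ the integrand is $u_{N,3}\,u_N'\cdot\nabla\xi$. Here $u_{N,3}$ converges weakly in $L^2$, and $\nabla\xi\in L^4$. Also $u_N'$ converges strongly in $L^2(J;L^4_{\rm loc})$, by Lemma~\ref{lem:comp} and its bound in $L^2(J;L^6)$. So this part converges.

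For the rest, choose $r_1<r$ with $|s-\eta|<r_1$ on $J\times\overline\omega$. Take a Lipschitz function $0\le\chi\le1$ with $\chi=1$ outside $\NN$ and $\chi=0$ where $\dist(x,P_s)\le r_1$. For large $N$, the fields $\chi u_N$ are bounded in
\[
L^\infty(J;L^2)\cap L^2(J;H^1)\subset L^{8/3}(J;L^4).
\]
They converge in $L^2(J;L^2_{\rm loc})$ by Lemma~\ref{lem:comp}. Thus $u_N\otimes u_N\rightharpoonup u\otimes u$ in $L^{4/3}(J;L^2(\R^3\setminus\NN))$, and this part converges too. The limiting integrand vanishes on $P_\eta$, since $u'=0$ and $q=\xi e_3$ there.

We have proved \eqref{eq:weak} for $\phi q$. By Lemma~\ref{lem:L4}, all terms of \eqref{eq:weak} are continuous on $C^1(\T;V)$. By density, and by finite-rank projections in $V(\NN)$, the identity extends to all $q\in C^1(\T;V(\NN))$ supported in $J$.

\emph{Step 2: test functions that are vertical near the plate.} Let $q$ be a test function such that, for some rational $r>0$ and a.e.\ $t$, $q'(t)=0$ within distance $3r$ of $P_{\eta(t)}$. Mollify $q$ in time. Since $\eta$ is uniformly continuous, the mollified fields have the same property with $2r$ in place of $3r$, once the mollification parameter is small.

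Cover $\T$ by the interiors of finitely many closed intervals $J$, on each of which $|s-\eta|<r$ for some polynomial $s$ with rational coefficients. For $t\in J$, the set $\NN(s,r)$ lies within distance $2r$ of $P_{\eta(t)}$. A partition of unity in time and Step~1 give \eqref{eq:weak} for the mollified fields.

These fields converge to $q$ in $V$, boundedly and for a.e.\ $t$. Their time derivatives converge in $L^2$, and their plate components converge uniformly and in $H^1(\T;L^2)$. By dominated convergence and Lemma~\ref{lem:L4}, \eqref{eq:weak} holds for $q$.

\emph{Step 3: general test functions.} Let $r_0$ be as in \eqref{eq:reach} for $b=\psi-4d$. Choose $\chi_1\in C_c^\infty(\{\dist(x',\omega)<r_0\})$ with $0\le\chi_1\le1$ and $\chi_1=1$ near $\overline\omega$. Put $\zeta_1:=\chi_1\zeta$. For $\tau>0$ the map $\Psi_\tau(x):=x+\tau\zeta_1(x)e_3$ is a diffeomorphism of $\R^3$, and $\Psi_\tau^{-1}(\OO)\subset\OO$ by \eqref{eq:reach}. For a test function $q$, consider its Piola transform
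\[
q^\tau:=\big((1+\tau\partial_z\zeta_1)\,q'\circ\Psi_\tau,\ \ q_3\circ\Psi_\tau-\tau\nabla'\zeta_1\cdot q'\circ\Psi_\tau\big).
\]
It is solenoidal, takes values in $V$, and satisfies $\gamma q^\tau=\gamma q$. As $\tau\to0$, we have $q^\tau(t)\to q(t)$ boundedly in $V$ for a.e.\ $t$, and $\partial_tq^\tau\to\partial_tq$ in $L^2$.

Fix $\tau$, and let $x$ be sufficiently close to $P_{\eta(t)}$; the required distance can be taken independent of $t$. Then $\Psi_\tau(x)=x+\tau e_3$, because $\eta\ge\psi$. There are two cases.
\begin{itemize}
\item If $x'\in\overline\omega$, then $x+\tau e_3\in P_{\eta(t)}$ by the uniform continuity of $\eta$.
\item If $x'\notin\overline\omega$, then $z+\tau>\tau/2$, because $\eta=0$ on $\partial\omega$. By \eqref{eq:cav}, the compact set $\overline\Omega\cap\{z\ge\tau/2\}$ has positive distance from $\overline\omega\times\R$. So $x+\tau e_3\notin\OO$.
\end{itemize}
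Thus $(q^\tau)'$ vanishes in a uniform neighbourhood of $P_{\eta(t)}$, and Step~2 applies to $q^\tau$. Letting $\tau\to0$ proves \eqref{eq:weak}. \qed

\subsection{Proofs of the theorems}
Fix a nonnegative $\varphi\in C_c^\infty(\omega)$ with $\int_\omega\varphi=1$. By \eqref{eq:key},
\begin{equation}\label{eq:amp}
\max|\eta_N|\le C\big(K(\eta_*)^{1/2}+\sqrt R\,F_R+F_R^2\big),
\end{equation}
where $C$ depends only on the quantities \eqref{eq:dep}. For fixed $\eta_*$, the right-hand side is $o(R)$ by \eqref{eq:Fo}.

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
Choose $\delta>0$ small and a cut-off $\chi\in C_c^\infty(\omega;[0,1])$ such that $\psi+\delta<0$ on $\overline\omega$ and $m_1:=\int_\omega\chi(\psi+\delta)<m$. Then
\[
\eta_*:=\chi(\psi+\delta)+(m-m_1)\varphi
\]
has integral $m$ and satisfies $\eta_*\ge\psi+\delta$. For large $R$, \eqref{eq:amp} gives $|\eta_N|\le R/2$, and Proposition~\ref{prop:lim} provides the solution.

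If $|m|+A$ is small, take instead $\eta_*=m\varphi$ and $R=R_0$. Then \eqref{eq:key} and \eqref{eq:diss} bound the energy and the dissipation by $C(m^2+A^2)$, with $C$ now depending also on $R_0$ and $\alpha$. Hence $|\eta_N|\le\frac12\min_{\overline\omega}|\psi|\le R/2$. The solution from Proposition~\ref{prop:lim} is then contact-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Let $\eta_*:=m\varphi$, and let $R\ge\ell$ satisfy $R>8+|m|\max\varphi$. In any cavity of depth at least $R$, the constant $\psi\equiv4-R$ is a stop with $d=1$. Moreover $\eta_*>\psi$ and $R_0=R$.

Since $\nabla\psi=0$, the constant in \eqref{eq:amp} depends only on $\omega,\ell,T,\beta$. We can therefore fix $R=:H_0$, independently of the cavity, so large that the right-hand side of \eqref{eq:amp} is at most $R/2$. Proposition~\ref{prop:lim} gives a solution with $\eta\ge-R/2>\psi$. It is contact-free, and \eqref{eq:total} is bounded by \eqref{eq:diss} and \eqref{eq:key}.

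Now let $\alpha>0$, and take $R=\Lambda(1+|m|+A)$ with $\Lambda\ge1$ large. Then
\[
K(\eta_*)\le C_\alpha(R/\Lambda)^4,\qquad F_R\le C\sqrt R\,A\le CR^{3/2}/\Lambda,\qquad R\ge\Lambda .
\]
Inserting these bounds in \eqref{eq:key4} gives $\overline E\le C_\alpha R^4/\Lambda^2$. Hence
\[
\max|\eta_N|\le C_\alpha\overline E^{1/4}\le C_\alpha R/\sqrt\Lambda\le R/2
\]
once $\Lambda$ is large in terms of $\omega,\ell,T,\alpha,\beta$. We conclude as before, and \eqref{eq:total} is at most $C_\alpha R^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Let $(x_0',z_0)\notin\OO$ with $x_0'\in\omega$. Choose $\eta^\dagger\in C_c^\infty(\omega)$ with integral $m$ and $\eta^\dagger(x_0')=z_0$. Put
\[
g:=K'(\eta^\dagger)=\beta\Delta^2\eta^\dagger-\alpha\dv'\big(|\nabla\eta^\dagger|^2\nabla\eta^\dagger\big)\in C_c^\infty(\omega).
\]
Suppose that $(u,\eta,0)$ is a solution with $\eta>\psi$ for some stop $\psi$.

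Since $g$ does not depend on time and $\eta$ is periodic, the right-hand side of \eqref{eq:ei} vanishes. So $\nabla u=0$ in $\Omega_\eta$, and hence $u'=0$. Then $\partial_zu_3=0$, and square integrability below the plate gives $u=0$. In particular $\eta$ does not depend on time.

Using $q=\EE(\eta-\eta^\dagger)$ in \eqref{eq:weak}, we find
\[
0=\langle K'(\eta)-K'(\eta^\dagger),\eta-\eta^\dagger\rangle\ge\beta\|\Delta(\eta-\eta^\dagger)\|_{L^2}^2 .
\]
Thus $z_0=\eta(x_0')>\psi(x_0')$. This puts $(x_0',z_0)$ in $\OO$, a contradiction.
\end{proof}

\section{Appendix}

\subsection{The divergence equation}
\begin{theorem}[Bogovski\u\i; see {\cite[Section III.3]{Gal}}]\label{thm:bog}
On a bounded Lipschitz domain $\omega\subset\R^2$ there is a bounded linear operator $\mathcal B$ from the mean-zero functions in $L^2(\omega)$ to $H^1_0(\omega)^2$ such that $\dv'\mathcal B\xi=\xi$.
\end{theorem}

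\subsection{The Leray--Schauder theorem}
The following is a consequence of the homotopy invariance of the Leray--Schauder degree, and of the fact that an invertible compact linear perturbation of the identity has degree $\pm1$; see \cite[\S8]{Dei}.

\begin{theorem}\label{thm:LS}
Let $X$ be a Banach space, and let $\mathcal T:[0,1]\times X\to X$ be continuous and map bounded sets to relatively compact sets. Suppose that the fixed points of all the maps $\mathcal T_\lambda$ form a bounded set. Suppose also that $\mathcal T_0y=Ly+y_0$, with $L$ linear and $I-L$ injective. Then $\mathcal T_1$ has a fixed point.
\end{theorem}

\subsection{Sobolev spaces on moving domains}
Let $\eta\in H^2_0(\omega)$ lie on or above a stop. The next two lemmas are of a standard kind (compare \cite{CDEG,LR}). We include proofs because $\Omega_\eta$ need be neither bounded nor Lipschitz.

\begin{lemma}\label{lem:L4}
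For $v\in W_\eta$ we have $\|v\|_{L^4(\Omega_\eta)}\le C\|v\|_{H^1(\Omega_\eta)}$, where $C$ depends only on $\omega$ and a bound for $\|\eta\|_{H^2}$.
\end{lemma}

\begin{proof}
On $(\R^2\setminus\overline\omega)\times\R$, which has the cone property, this is Sobolev's inequality. For $j=0,1,\dots$, the measure-preserving map $(x',z)\mapsto(x',z-\eta(x'))$ takes the layer
\[
S_j:=\{x'\in\omega,\ \eta-j-1<z<\eta-j\}
\]
onto a translate of $\omega\times(0,1)$. Since $\nabla\eta\in L^{12}$, the transformed field has $W^{1,12/7}$ norm at most $C\|v\|_{H^1(S_j)}$. In three dimensions $W^{1,12/7}\subset L^4$, so $\|v\|_{L^4(S_j)}\le C\|v\|_{H^1(S_j)}$. Now sum the fourth powers over $j$.
\end{proof}

\begin{lemma}\label{lem:H10}
If $h\in H^1_0(\OO)$ vanishes a.e.\ on $P_\eta$, then $h\in H^1_0(\Omega_\eta)$.
\end{lemma}

\begin{proof}
Treating positive and negative parts separately, assume $h\ge0$. If $h_j\in C_c^\infty(\OO)$ converge to $h$ in $H^1$, then so do $\min\{h,(h_j)_+\}$. We may thus assume that $h$ has compact support in $\OO$.

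For small $\tau>0$, the translate $h(\cdot+\tau e_3)$ also has compact support in $\OO$. It vanishes a.e.\ on the open set $\{x'\in\omega,\ z>\eta-\tau\}$. This set contains $P_\eta\cap\OO$, because $\eta=0$ on $\partial\omega$ and $\partial\omega\times[0,\infty)$ does not meet $\OO$. So the translate has compact support in $\Omega_\eta$. Let $\tau\to0$.
\end{proof}

\end{document}
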